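\documentclass{amsart}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\cat}{\mathrm{cat}}

\begin{document}

\title[A conformal proof of convergence to a catenoid]{A conformal proof that maximal spectral surfaces of revolution converge to a catenoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ariturk proved that the surfaces of revolution which span two coaxial circles and maximize the $j$-th Dirichlet eigenvalue converge to a catenoid, provided this catenoid is the unique area minimizer.
We give a short proof of this theorem and of the accompanying existence theorem.
In conformal coordinates, the comparison with flat annuli underlying both results becomes a pointwise inequality.
It bounds the hyperbolic length of a meridian, and both theorems follow from this one bound.
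\end{abstract}

\maketitle

\section{Introduction}

A shape which optimizes the $j$-th Dirichlet eigenvalue can rarely be found explicitly, but its limit as $j \to \infty$ sometimes can.
For instance, Bucur and Freitas~\cite{BF} proved that the minimizers among planar domains of given perimeter tend to a disc, and Antunes and Freitas~\cite{AnF} proved that the minimizers among rectangles of given area tend to a square.
This article concerns a theorem of Ariturk~\cite{A}, in which the limit is a minimal surface.

Let $C_1$ and $C_2$ be distinct coaxial circles in $\R^3$, with positive radii $R_1$ and $R_2$.
Let $D$ be the disjoint union of the flat discs $D_1$ and $D_2$ which they bound.
Choose an open half-plane whose edge is the axis, and call $p$ and $q$ the points where it meets $C_1$ and $C_2$.
We write $\cS$ for the class of surfaces obtained by revolving a rectifiable curve from $p$ to $q$ in this half-plane.
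The curve is called the meridian, and as in~\cite[Section 2]{A} it is not required to be simple.
Each $\Sigma$ in $\cS$ has Dirichlet eigenvalues $\lambda_1(\Sigma) \le \lambda_2(\Sigma) \le \ldots$, whose definition is recalled in the next section.
Set
\begin{equation}
	\Lambda_j = \sup \Big\{ \lambda_j(\Sigma) : \Sigma \in \cS \Big\}.
\end{equation}
The first result is the existence theorem~\cite[Theorem 1.1]{A}.

\begin{Theorem}
\label{exist}
If $\Lambda_j > \lambda_j(D)$, then the supremum $\Lambda_j$ is attained in $\cS$.
\end{Theorem}

The main result is~\cite[Theorem 1.2]{A}, which we state together with its stronger form~\cite[Lemma 4.5]{A}.

\begin{Theorem}
\label{catenoid}
Suppose that a catenoid $\Sigma_\cat$ is the only surface of least area spanning $C_1$ and $C_2$.
Then $\Lambda_j > \lambda_j(D)$ for all large $j$, so that $\Lambda_j$ is attained by some $\Sigma_j$ in $\cS$.
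For any choice of these maximizers,
\begin{equation}
	\lim_{j \to \infty} \Area(\Sigma_j) = \Area(\Sigma_\cat),
\end{equation}
and $\Sigma_j \to \Sigma_\cat$ in the Hausdorff metric.
More generally, both convergence statements hold for every sequence $\Sigma_j$ in $\cS$ satisfying
\begin{equation}
\label{almost}
	\liminf_{j \to \infty} \frac{\lambda_j(\Sigma_j)}{j} \ge \frac{4\pi}{\Area(\Sigma_\cat)}.
\end{equation}
\end{Theorem}

The proofs in~\cite{A} rest on a comparison between surfaces of revolution and flat annuli.
That comparison is the subject of a separate article~\cite{annulus}, where it is obtained by repeatedly flattening a surface outside of shrinking cylinders.
In~\cite{A} it is extended to rectifiable meridians by two rounds of mollification.
The convergence theorem then requires bounds on the distance to the axis, a bound on the length, an eigenvalue count on unions of rectangles, and a separate argument for Hausdorff convergence.

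We work instead with the hyperbolic arc length $s$ of the meridian.
If $F$ denotes the distance to the axis, then the metric of the surface is $F^2(ds^2+d\theta^2)$, and $\log F$ is a $1$-Lipschitz function of $s$.
Thus $F \ge R_1 e^{-s}$, with equality for a flat annulus.
Since the Dirichlet integral does not involve the conformal factor, the annulus comparison follows at once, see Lemma~\ref{annuli}.
It shows that a surface with a large eigenvalue has a meridian of bounded hyperbolic length.
Under this bound, a subsequence of the metrics converges uniformly, and this controls all of the eigenvalues simultaneously.
Weyl's law for the single limit metric then gives the convergence of the areas and of the surfaces together.

Apart from the min-max principle, the only spectral theorem we quote is the classical Weyl law, see e.g.~\cite[Chapter I]{C}.
It says that the Dirichlet eigenvalues of a smooth compact Riemannian surface $X$ with smooth boundary, connected or not, satisfy
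\begin{equation}
\label{weyl}
	\lim_{j \to \infty} \frac{\lambda_j(X)}{j} = \frac{4\pi}{\Area(X)}.
\end{equation}

Several ideas are taken from~\cite{A}.
These are the comparison with a pair of annuli, its combination with Weyl's law and the Arzel\`a-Ascoli theorem, and the correction of the speed of the limit curve in the proof of Theorem~\ref{exist}.
Identifying an asymptotically optimal shape through compactness and Weyl's law is also the strategy of~\cite{BF}.
The case $j=1$ of Theorem~\ref{exist} goes back to~\cite{first}, and Abreu and Freitas~\cite{AbF} had earlier compared the invariant eigenvalues of a surface of revolution with those of a disc.

The conformal tools are classical.
Szeg\H{o}~\cite{S} and Hersch~\cite{H} bounded eigenvalues by conformal transplantation of test functions, and Fraser and Schoen~\cite{FS} used conformal coordinates on rotationally symmetric annuli for the Steklov problem.
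Regarding a meridian as a curve in the hyperbolic plane is familiar from the Willmore problem, see Langer and Singer~\cite{LS}.
Our contribution is the observation that these coordinates make the annulus comparison immediate and the other estimates of~\cite{A} unnecessary.

Section~\ref{sec:conformal} introduces the coordinates.
Theorems~\ref{exist} and~\ref{catenoid} are proved in Sections~\ref{sec:exist} and~\ref{sec:catenoid}, respectively.

\section{Eigenvalues in Conformal Coordinates}
\label{sec:conformal}

This section rewrites the eigenvalues of a surface in $\cS$ as those of a weighted problem on a fixed cylinder.
Lemma~\ref{uniform} describes how they depend on the coefficients, and Lemma~\ref{compact} provides limits of meridians.

Take coordinates in which the half-plane is $\R^2_+ = \{ (x,y) : x>0 \}$, with $x$ the distance to the axis.
Let $\Sigma$ be in $\cS$, and let $\alpha=(F,G):[0,1] \to \R^2_+$ be any Lipschitz parametrization of its meridian.
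Then
\begin{equation}
	\Area(\Sigma) = 2\pi \int_0^1 F |\alpha'| \,dt.
\end{equation}
The eigenvalues are defined in~\cite{A} by separation of variables.
Take $|\alpha'|$ to be constant, and for integers $k \ge 0$ and $n \ge 1$ put
\begin{equation}
\label{modes}
	\lambda_{k,n}(\Sigma) = \min_W \max_{0 \ne w \in W}
	\frac{\int_0^1 \Big( \frac{F}{|\alpha'|} |w'|^2 + \frac{|\alpha'|}{F} k^2 w^2 \Big) dt}{\int_0^1 F |\alpha'| w^2 \,dt},
\end{equation}
where $W$ runs over the $n$-dimensional spaces of Lipschitz functions vanishing at $0$ and $1$.
The sequence $\lambda_j(\Sigma)$ lists these numbers in increasing order, with those for $k \ge 1$ listed twice.
For smooth $\Sigma$ this is the usual Dirichlet spectrum.

The length of the meridian in the hyperbolic metric $(dx^2+dy^2)/x^2$ is
\begin{equation}
	T = \int_0^1 \frac{|\alpha'|}{F} \,dt.
\end{equation}
The map $t \mapsto T^{-1} \int_0^t |\alpha'|/F$ is a bi-Lipschitz bijection of $[0,1]$, and the integrals in \eqref{modes} are invariant under such a change of parameter.
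We may therefore parametrize the meridian so that
\begin{equation}
\label{speed}
	|\alpha'| = TF \quad \text{almost everywhere}.
\end{equation}
We call this the \emph{conformal parametrization}.
Since $|F'| \le |\alpha'|$, it satisfies
\begin{equation}
\label{loglip}
	|(\log F)'| \le T \quad \text{almost everywhere}.
\end{equation}

Let $M = (0,1) \times (\R/2\pi\mathbb{Z})$, with coordinates $(t,\theta)$.
For any $T>0$ and any positive continuous function $F$ on $[0,1]$, the metric $F^2(T^2dt^2+d\theta^2)$ on $M$ has area
\begin{equation}
	\Area(T,F) = 2\pi T \int_0^1 F^2 \,dt
\end{equation}
and Dirichlet eigenvalues
\begin{equation}
\label{minmax}
	\lambda_j(T,F) = \min_V \max_{0 \ne u \in V}
	\frac{\int_M ( T^{-2} u_t^2 + u_\theta^2 ) \,dt \,d\theta}{\int_M F^2 u^2 \,dt \,d\theta},
\end{equation}
where $V$ runs over the $j$-dimensional subspaces of $H_0^1(M)$.
Fourier expansion in $\theta$ splits both integrals in \eqref{minmax} into sums over the modes $w(t) \cos k\theta$ and $w(t) \sin k\theta$.
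When \eqref{speed} holds, the quotient on such a mode is the one in \eqref{modes}.
Lipschitz functions are dense in $H_0^1(0,1)$, so in the conformal parametrization
\begin{equation}
	\lambda_j(\Sigma) = \lambda_j(T,F), \qquad \Area(\Sigma) = \Area(T,F).
\end{equation}

The first lemma is a special case of a standard fact about uniformly close metrics, cf. Dodziuk~\cite{D}.

\begin{Lemma}
\label{uniform}
Let $T>0$, and let $F$ be positive and continuous on $[0,1]$.
If $(T_i,F_i)$ are pairs of the same kind, with $T_i \to T$ and $F_i \to F$ uniformly, then
\begin{equation}
\label{ratio}
	\lim_{i \to \infty} \frac{\lambda_j(T_i,F_i)}{\lambda_j(T,F)} = 1 \quad \text{uniformly in } j.
\end{equation}
Furthermore,
\begin{equation}
\label{weylTF}
	\lim_{j \to \infty} \frac{\lambda_j(T,F)}{j} = \frac{4\pi}{\Area(T,F)}.
\end{equation}
\end{Lemma}

\begin{proof}
Choose $c_i \to 1$ so that $T_i/T$ and $F_i/F$ lie in $[c_i^{-1},c_i]$.
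Replacing $(T,F)$ by $(T_i,F_i)$ multiplies each integral in \eqref{minmax} by a factor in $[c_i^{-2},c_i^2]$.
So the ratio in \eqref{ratio} lies in $[c_i^{-4},c_i^4]$ for every $j$, which proves \eqref{ratio}.

Now take $T_i=T$ and take the $F_i$ to be smooth.
By \eqref{weyl}, the upper and lower limits of $\lambda_j(T,F)/j$ lie between the two numbers $4\pi c_i^{\pm 4}/\Area(T,F_i)$.
Letting $i \to \infty$ gives \eqref{weylTF}.
\end{proof}

\begin{Lemma}
\label{compact}
Let $\alpha_i=(F_i,G_i)$ be conformally parametrized meridians whose hyperbolic lengths $T_i$ are bounded.
Along a subsequence, $T_i$ tends to a number $T>0$, and $\alpha_i$ tends uniformly to a Lipschitz curve $\alpha=(F,G)$ from $p$ to $q$ in $\R^2_+$ such that
\begin{equation}
\label{slow}
	|\alpha'| \le TF \quad \text{almost everywhere}.
\end{equation}
\end{Lemma}

\begin{proof}
Say $T_i \le K$.
Then $R_1 e^{-K} \le F_i \le R_1 e^K$ by \eqref{loglip}, and hence $|\alpha_i'| \le K R_1 e^K$.
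By the Arzel\`a-Ascoli theorem, there is a subsequence along which $T_i$ converges and $\alpha_i$ converges uniformly to a Lipschitz curve in $\R^2_+$.
Passing to the limit in $|\alpha_i(b)-\alpha_i(a)| \le T_i \int_a^b F_i \,dt$, for $a<b$, gives \eqref{slow}.
Finally $T>0$, because $p \ne q$.
\end{proof}

\section{Existence of Maximizing Surfaces}
\label{sec:exist}

We begin this section with the annulus comparison, which is the key to both theorems, and then deduce Theorem~\ref{exist}.
Use polar coordinates $(r,\theta)$ on each disc $D_m$, where $m=1,2$.
For $\tau>0$, let $A_\tau \subset D$ be the union of the two annuli $\{ R_m e^{-\tau} < r < R_m \}$.

\begin{Lemma}
\label{annuli}
If the meridian of a surface $\Sigma$ in $\cS$ has hyperbolic length $T \ge 2\tau$, then $\lambda_j(\Sigma) \le \lambda_j(A_\tau)$ for every $j$.
\end{Lemma}

\begin{proof}
Use the conformal parametrization, and put $s_1=Tt$ and $s_2=T(1-t)$.
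The collars $U_m = \{ 0<s_m<\tau \}$ in $M$ are disjoint, because $T \ge 2\tau$.
Identify $U_m$ with the annulus in $D_m$ by setting $r=R_m e^{-s_m}$.
Since $F(0)=R_1$ and $F(1)=R_2$, the bound \eqref{loglip} gives $F \ge r$ on both collars.

A function $f$ in $H_0^1(A_\tau)$ now becomes, after extension by zero, a function $u$ in $H_0^1(M)$.
On the collars we have $T^{-1}|u_t| = r|f_r|$ and $T\,|dt| = |dr|/r$.
Hence
\begin{equation}
	T \int_M ( T^{-2} u_t^2 + u_\theta^2 ) \,dt \,d\theta
	= \int_{A_\tau} ( r^2 f_r^2 + f_\theta^2 ) \,\frac{dr \,d\theta}{r}
	= \int_{A_\tau} |\nabla f|^2,
\end{equation}
while
\begin{equation}
	T \int_M F^2 u^2 \,dt \,d\theta
	\ge \int_{A_\tau} r^2 f^2 \,\frac{dr \,d\theta}{r}
	= \int_{A_\tau} f^2.
\end{equation}
The injective linear map $f \mapsto u$ therefore does not increase Rayleigh quotients, and the lemma follows from \eqref{minmax}.
\end{proof}

We note in passing that if $R_1>R_2$, then $T \ge \log(R_1/R_2)$ by \eqref{loglip}.
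The same proof, using only $U_1$ and $\tau=\log(R_1/R_2)$, then bounds $\lambda_j(\Sigma)$ by the $j$-th eigenvalue of the flat annulus with radii $R_2$ and $R_1$.
This is the non-strict form of~\cite[Theorem 1.1]{annulus}.

\begin{proof}[Proof of Theorem~\ref{exist}]
We first find $\tau$ with $\lambda_j(A_\tau) < \Lambda_j$, using the usual logarithmic cutoff.
On $D_m$, let
\begin{equation}
	\chi_\tau = \max \Big\{ 0, \, 1 - \tau^{-1} \log (R_m/r) \Big\}.
\end{equation}
Then $0 \le \chi_\tau \le 1$ and $\int_D |\nabla \chi_\tau|^2 = 4\pi/\tau$, and $\chi_\tau \to 1$ almost everywhere as $\tau \to \infty$.
Let $V$ be the span of the first $j$ Dirichlet eigenfunctions of $D$.
For $f$ in $V$, the product $\chi_\tau f$ lies in $H_0^1(A_\tau)$, and it tends to $f$ in $H^1(D)$ because $f$ is bounded.
Since $V$ is finite dimensional, $\chi_\tau V$ has dimension $j$ for large $\tau$, and the largest Rayleigh quotient on $\chi_\tau V$ tends to $\lambda_j(D) < \Lambda_j$.
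Thus we can fix $\tau$ with $\lambda_j(A_\tau) < \Lambda_j$.

Take surfaces $\Sigma_i$ in $\cS$ with $\lambda_j(\Sigma_i) \to \Lambda_j$.
By Lemma~\ref{annuli}, their meridians eventually have hyperbolic length less than $2\tau$.
Let $T$ and $\alpha=(F,G)$ be the limits provided by Lemma~\ref{compact}.
Then $\lambda_j(T,F) = \Lambda_j$ by \eqref{ratio}.

It remains to realize the pair $(T,F)$ by a surface.
By \eqref{slow}, the bounded function $h = \sqrt{T^2F^2-(F')^2}$ satisfies $h \ge |G'|$, so $\int_0^1 h \,dt \ge |G(1)-G(0)|$.
The intermediate value theorem gives $c$ in $[0,1]$ with
\begin{equation}
	\int_0^c h \,dt - \int_c^1 h \,dt = G(1)-G(0).
\end{equation}
Let $\beta$ be the Lipschitz curve starting at $p$ with velocity $(F',h)$ on $(0,c)$ and $(F',-h)$ on $(c,1)$.
It ends at $q$, its first component is $F$, and $|\beta'|=TF$.
So $\beta$ is the conformally parametrized meridian of a surface in $\cS$, whose $j$-th eigenvalue is $\lambda_j(T,F)=\Lambda_j$.
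\end{proof}

\section{The Catenoid as the Limit}
\label{sec:catenoid}

In this last section we apply the same three lemmas with a varying index $j$.
The hypothesis on $\Sigma_\cat$ enters in two ways.
It gives $\Area(\Sigma_\cat) < \Area(D)$, and it makes $\Sigma_\cat$ the only minimizer of area in $\cS$.

\begin{proof}[Proof of Theorem~\ref{catenoid}]
We have $\Lambda_j \ge \lambda_j(\Sigma_\cat)$, so by \eqref{weyl},
\begin{equation}
	\liminf_{j \to \infty} \frac{\Lambda_j}{j} \ge \frac{4\pi}{\Area(\Sigma_\cat)} > \frac{4\pi}{\Area(D)} = \lim_{j \to \infty} \frac{\lambda_j(D)}{j}.
\end{equation}
Hence $\Lambda_j > \lambda_j(D)$ for large $j$.
Maximizers exist for these $j$ by Theorem~\ref{exist}, and they satisfy \eqref{almost}.

Now let $\Sigma_j$ be any sequence satisfying \eqref{almost}, with conformally parametrized meridians $\alpha_j=(F_j,G_j)$ of hyperbolic lengths $T_j$.
Fix $\tau$ so large that $\Area(A_\tau) > \Area(\Sigma_\cat)$.
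By \eqref{almost} and Weyl's law for $A_\tau$, we have $\lambda_j(\Sigma_j) > \lambda_j(A_\tau)$ for large $j$.
For these $j$, Lemma~\ref{annuli} gives $T_j < 2\tau$.

Every subsequence therefore has a further subsequence along which $T_j \to T$ and $\alpha_j \to \alpha=(F,G)$ as in Lemma~\ref{compact}.
Along it, Lemma~\ref{uniform} gives
\begin{equation}
	\frac{\lambda_j(\Sigma_j)}{j}
	= \frac{\lambda_j(T_j,F_j)}{\lambda_j(T,F)} \cdot \frac{\lambda_j(T,F)}{j}
	\longrightarrow \frac{4\pi}{\Area(T,F)}.
\end{equation}
Comparing with \eqref{almost}, we find that $\Area(T,F) \le \Area(\Sigma_\cat)$.
Let $\Sigma$ be the surface in $\cS$ with meridian $\alpha$.
By \eqref{slow},
\begin{equation}
	\Area(\Sigma) = 2\pi \int_0^1 F|\alpha'| \,dt \le \Area(T,F) \le \Area(\Sigma_\cat).
\end{equation}
This forces $\Sigma=\Sigma_\cat$, and equality holds throughout.
Consequently, along the subsequence,
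\begin{equation}
	\Area(\Sigma_j) = \Area(T_j,F_j) \longrightarrow \Area(T,F) = \Area(\Sigma_\cat).
\end{equation}
Also, the Hausdorff distance between $\Sigma_j$ and $\Sigma_\cat$ is at most $\max_t |\alpha_j(t)-\alpha(t)|$, which tends to zero.
As we started from an arbitrary subsequence, both limits hold for the whole sequence.
\end{proof}

\end{document}
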